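\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz-cd}
\usepackage[unicode]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{mainthm}{Main Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Prop}{\mathbf{Prop}}
\newcommand{\sProp}{\mathbf{sProp}}
\newcommand{\sCat}{\mathbf{sCat}}
\newcommand{\sSet}{\mathbf{sSet}}
\newcommand{\Seg}{\mathbf{Seg}}
\newcommand{\CMon}{\mathbf{CMon}}
\newcommand{\Fin}{\mathbf{Fin}}
\newcommand{\Com}{\mathrm{Com}}
\newcommand{\BE}{\mathrm{BE}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
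\newcommand{\cI}{\mathcal{I}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\Loc}{\mathrm{L}}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Vt}{Vt}
\DeclareMathOperator{\Col}{Col}
\DeclareMathOperator{\scal}{sc}

\title{Simplicial models for higher props}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hackney and Robertson constructed a model structure on colored simplicial props. We extend it to props whose compositions are parametrized by the Barratt--Eccles operad, and prove that the extension presents the $\infty$-category of $\infty$-props, that is, of symmetric monoidal $\infty$-categories with chosen generating objects. The original model category does not present this $\infty$-category. It presents the part in which the endomorphisms of the unit form a given $E_\infty$-space $R$ if and only if $R\to\Map(B\Gamma,R)$ is an equivalence for every finite group $\Gamma$.
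\end{abstract}

\maketitle

\section{Introduction}

Our goal is to give a model category which presents all higher props, and to determine how much of this homotopy theory is captured by simplicial props. A colored prop \cite{maclane} is a strict symmetric monoidal category whose objects are the words in a set of colors. Up to equivalence, this is a symmetric monoidal category with a chosen set of isomorphism classes which generate the objects under tensor product. The latter description makes sense for $\infty$-categories, and we take it as the definition of an \emph{$\infty$-prop}.

Hackney and Robertson \cite{hr} proved that simplicial props with varying colors form a cofibrantly generated model category. The analogous model categories of simplicial categories and simplicial operads present $\infty$-categories and $\infty$-operads \cite{bergner3,cm}. For props the corresponding question turns on the \emph{scalars}, the operations with no inputs and no outputs. These form a strictly commutative monoid in a simplicial prop, but an arbitrary $E_\infty$-space in an $\infty$-prop. There is also a less obvious obstruction. Every finite group $\Gamma$ is the symmetry group of a connected graph without inputs or outputs. Composing along such a graph in an $\infty$-prop gives a map from $B\Gamma$ to the scalars, and in a simplicial prop this map is constant.

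We enlarge the category of simplicial props by allowing composition along a graph to depend on a point of the Barratt--Eccles operad. The Main Theorem, stated in section~\ref{S:model}, says that the model structure of \cite{hr} extends to the larger category, and that the extension presents the $\infty$-category of all $\infty$-props. It also gives the exact range in which the original model structure suffices: the comparison from simplicial props with scalars $R$ to $\infty$-props with scalars $R$ is an equivalence if and only if
\[
R\longrightarrow \Map(B\Gamma,R)
\]
is an equivalence for every finite group $\Gamma$. For instance, an $\infty$-prop whose scalars are discrete, rational or finite-dimensional comes from an essentially unique simplicial prop. On the other hand, no functor at all gives an equivalence between all simplicial props and all $\infty$-props.

The existence theorem of \cite{hr} was extended to other enrichments by Caviglia \cite{caviglia}, and to general families of operads by Yau \cite{yau}. The bare existence of our model structure falls within the scope of Yau's framework, though we give a short direct proof. What is new here, as far as we know, is the identification of the homotopy theories and the sharp criterion above.

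Caviglia observed that the operad governing props is not $\Sigma$-free, so that simplicial props might fail to present homotopy props, and that the problem disappears if one forbids operations with no inputs (or with no outputs). For properads, Chu and Hackney \cite{ch} proved that the comparison of strict and homotopy objects does fail, and that it succeeds for output properads and for dioperads. Haugseng and Kock \cite{hk} introduced a narrower notion of $\infty$-prop, which forms a full subcategory of ours. They expected that it does not correspond to the model structure of \cite{hr}, and we confirm this.

The closest precedent for our identification is the theorem of Barkan and Steinebrunner \cite{bs} which realizes Segal $\infty$-properads as symmetric monoidal $\infty$-categories. From that paper we take the use of simplicial $E_\infty$-spaces which are levelwise free; quotients by scalars appear there as well. Level graphs are used in both \cite{ch} and \cite{bs}. We work only over simplicial sets, and when $R$ fails the criterion we do not classify the individual $\infty$-props with scalars $R$ which can be made strict.

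\subsection{Organization}
Sections~\ref{S:props} and~\ref{S:review} fix definitions and collect the results we quote. Section~\ref{S:model} states the Main Theorem and constructs the model structure. In section~\ref{S:nerve} we identify the $\infty$-category it presents, and in section~\ref{S:scalars} we treat strict props. Two combinatorial statements are assumed along the way. Proposition~\ref{P:interval}, on attaching a new color, is proved in section~\ref{S:pushouts}. Proposition~\ref{P:free}, on free $\infty$-props, is proved in section~\ref{S:filtration}.

\section{Graphs and props}\label{S:props}

\subsection{Graphs}
We use the graphs of \cite[\S2]{hr}. They are finite and directed, have no directed cycles, may have loose ends (the inputs and outputs), and may be disconnected or empty. Fix a set $C$ of colors. A \emph{profile} is a pair $p=(\underline c;\underline d)$ of words in $C$. A \emph{$C$-graph} is a graph with edges colored by $C$, together with total orders on the inputs and on the outputs of each vertex and of the whole graph. Thus each vertex $v$ has a profile $p_v$, and the graph $G$ has a profile $p_G$. Isomorphisms preserve all of this structure. A connected component is \emph{closed} if it contains no input or output of $G$.

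\begin{lemma}\label{L:aut}
An automorphism of a $C$-graph which fixes a vertex or an edge of some component is the identity on that component. Hence $\Aut(G)$ acts faithfully on the vertex set $\Vt(G)$, and is trivial if $G$ has no closed component.
\end{lemma}

\begin{proof}
If an edge is fixed then so are its endpoints. If a vertex is fixed then so are its incident edges, as they are ordered. The inputs and outputs of $G$ are always fixed.
\end{proof}

\subsection{Strict props and Barratt--Eccles props}
Let $\cO_C$ be the operad whose colors are the profiles, whose $n$-ary operations are the isomorphism classes of $C$-graphs with vertices numbered $1,\dots,n$, and whose composition is graph substitution. Its algebras are the $C$-colored props \cite{yj,caviglia}.

Throughout, $E$ denotes one of two simplicial operads: the terminal operad $\Com$, or the Barratt--Eccles operad $\BE$ \cite{be}. For a finite set $V$, a $k$-simplex of $\BE(V)$ is a list $(\sigma_0,\dots,\sigma_k)$ of total orders on $V$. Composition replaces an element by an ordered block, separately for each index. The simplicial set $E(V)$ is contractible, and is a point if $|V|\le1$.

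\begin{definition}
An \emph{$E$-prop} $P$ with color set $\Col P=C$ is an algebra in $\sSet$ over $\cO_C\times E$. It consists of simplicial sets $P(p)$, called its \emph{entries}, and maps
\[
\gamma_G\colon E(\Vt G)\times P[G]\longrightarrow P(p_G),\qquad P[G]=\prod_{v\in\Vt(G)}P(p_v),
\]
which are invariant under isomorphism, unital, and associative for graph substitution. The \emph{scalars} of $P$ are $\scal P=P(\varnothing;\varnothing)$.

For a function $\alpha\colon C\to\Col Q$, let $\alpha^*Q$ be the $C$-colored $E$-prop with entries $Q(\alpha p)$. A morphism $P\to Q$ is such a function together with a map of algebras $P\to\alpha^*Q$. We obtain a category $\Prop^E$, and write $\Prop^E_C$ for its fiber over $C$ and $\cI_C$ for the initial object of that fiber.
\end{definition}

The category $\sProp$ of simplicial props is $\Prop^{\Com}$. Restriction along $\BE\to\Com$ makes it a full subcategory of $\Prop^{\BE}$.

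\begin{remark}
Since isomorphic graphs act in the same way, our simplicial props are the classical ones, as in \cite{caviglia}, and their scalars commute. A remark in \cite[\S3]{hr} allows a weaker reading in which the product of scalars is not commutative. We do not consider that variant.
\end{remark}

The category $\Prop^E$ is described by a finite limit theory. It is therefore locally presentable, and its limits and filtered colimits are computed on colors and operations. In $\Prop^E_C$, reflexive coequalizers are computed entrywise. Free objects and all colimits are formed separately in each simplicial degree.

Ordering the vertices of a linear graph from input to output gives a preferred vertex of $E$. With these choices the entries $P(c;d)$, for $c,d\in C$, form a simplicial category $U_0P$. The functor $U_0\colon\Prop^E\to\sCat$ has a left adjoint $F_0$. We write $\pi_0P$ for the category $\pi_0U_0P$.

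\subsection{Free props}
The free $C$-colored $E$-prop on a family $X$ of simplicial sets indexed by profiles has entries
\begin{equation}\label{E:free}
F^EX(p)=\coprod_{[G],\ p_G=p}\bigl(E(\Vt G)\times X[G]\bigr)/\Aut(G).
\end{equation}
A \emph{signature} is a set $\Xi$ with a profile $p_\xi$ for each $\xi\in\Xi$. A \emph{$\Xi$-graph} is a $C$-graph whose vertices are labeled by elements of $\Xi$ of the appropriate profiles. Let $\cG_\Xi(p)$ be the groupoid of $\Xi$-graphs of profile $p$. By Lemma~\ref{L:aut}, the automorphisms of a $\Xi$-graph act freely on the total orders of its vertices. Hence $F^{\BE}\Xi(p)$ is the nerve of a groupoid, and
\begin{equation}\label{E:freegraphs}
F^{\BE}\Xi(p)\simeq\cG_\Xi(p),\qquad F^{\Com}\Xi(p)=\pi_0\cG_\Xi(p).
\end{equation}

\section{A review of model structures and higher categories}\label{S:review}

We write $\Loc\mathcal M$ for the $\infty$-category obtained by inverting the weak equivalences of a model category $\mathcal M$, and $\cS$ for the $\infty$-category of spaces. All mapping spaces are derived.

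\subsection{Simplicial categories}
Let $\cI$ be the terminal category, with object $x$.

\begin{theorem}[\cite{bergner}]\label{T:bergner}
The category $\sCat$ has a right proper model structure in which a functor is a weak equivalence (respectively, fibration) if it is one on all mapping spaces and induces an equivalence (respectively, isofibration) on $\pi_0$. The acyclic fibrations are the functors which are surjective on objects and are acyclic fibrations on mapping spaces.

There is a set $\mathbf H$ of simplicial categories with objects $x,y$ such that a functor is a fibration if and only if it is a fibration on mapping spaces and has the right lifting property with respect to $\cI\to\cH$ for all $\cH\in\mathbf H$. Each $\cH\in\mathbf H$ has weakly contractible mapping spaces and is cofibrant among simplicial categories with objects $x,y$.
\end{theorem}

A simplicial category is \emph{free} if in each degree it is the free category on a quiver, and the degeneracies take generators to generators. For a fixed set of objects, cell complexes are free, and the cofibrant objects are exactly the retracts of free ones \cite[\S7]{dk}. The degreewise nerve of a simplicial category is a Segal space, and this construction induces an equivalence from $\Loc\sCat$ to the $\infty$-category of $\infty$-categories \cite{bergner3}.

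\subsection{Props with a fixed set of colors}
By \cite[Theorem 2.1]{bm}, the category $\Prop^E_C$ has a cofibrantly generated model structure with entrywise weak equivalences and fibrations. It is simplicial, with entrywise cotensors. Let $T^E_C\subset\Loc\Prop^E_C$ be the full subcategory on the objects $F^E\Xi$ with $\Xi$ finite.

\begin{lemma}\label{L:theory}
The entries functor $\Loc\Prop^E_C\to\prod_p\cS$ is conservative and preserves sifted colimits. The restricted Yoneda embedding identifies $\Loc\Prop^E_C$ with the presheaves on $T^E_C$ which take finite coproducts to products. Each object $Q$ is the colimit of the sifted diagram indexed by $(T^E_C)_{/Q}$.
\end{lemma}

\begin{proof}
Conservativity is clear. Filtered colimits and geometric realizations are computed entrywise, the latter as diagonals. Both preserve weak equivalences, so they compute homotopy colimits. The rest follows from \cite[4.7.3.18]{ha} and \cite[5.5.8.22]{htt}.
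\end{proof}

\subsection{Higher props}
Let $\CMon\subset\Fun(\Fin_*,\cS)$ be the $\infty$-category of $E_\infty$-spaces, and let $\Sym\colon\cS\to\CMon$ be the free functor. In $\CMon$, finite coproducts are products, and sifted colimits are computed in $\cS$. For a set $C$, the space $\Sym(C)$ is the groupoid of words in $C$ and color-preserving bijections.

\begin{definition}
An \emph{$\infty$-prop} is a small symmetric monoidal $\infty$-category $\cP$ with a subset of $\pi_0(\cP^\simeq)$, the \emph{colors}, which generates this monoid. A morphism is a symmetric monoidal functor taking colors to colors. We write $\Prop_\infty$ for the resulting $\infty$-category. The \emph{scalars} of $\cP$ are the $E_\infty$-space of endomorphisms of its unit.
\end{definition}

Let $\Prop_\infty^{\mathrm{HK}}\subset\Prop_\infty$ be the full subcategory on those $\cP$ for which $\cP^\simeq$ is freely generated by the components of the colors. This is the $\infty$-category considered in \cite{hk,bs}.

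For a fixed set of colors it is convenient to use Segal spaces. Put $\cK=\Fun(\Delta^\op,\CMon)$, and regard $\Sym(C)$ as a constant object of $\cK$. Let $\Seg_C\subset\cK_{\Sym(C)/}$ be the full subcategory on those $X$ which satisfy the Segal condition and for which $\Sym(C)\to X_0$ is an equivalence. The \emph{entry} $X(p)$ is the fiber of $X_1\to X_0\times X_0$ over $p$, and $\scal X=X(\varnothing;\varnothing)\in\CMon$.

Completion identifies Segal spaces with essentially surjective functors from a space to an $\infty$-category \cite[Theorem 0.26]{af}. Passing to commutative monoids, we identify $\Seg_C$ with the full subcategory of $(\Prop_\infty)_{\Sym(C)/}$ on those objects for which $C$ surjects onto the colors. Entries correspond to mapping spaces. In particular, every $\infty$-prop comes from some $\Seg_C$.

\begin{lemma}\label{L:seg}
The subcategory $\Seg_C$ is closed under sifted colimits. The entries functor $\Seg_C\to\prod_p\cS$ preserves them and is conservative.
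\end{lemma}

\begin{proof}
The Segal condition says that the fiber of $X_n\to\Sym(C)^{n+1}$ over $(w_0,\dots,w_n)$ is $\prod_jX(w_{j-1};w_j)$. This gives conservativity. Sifted colimits of spaces commute with finite products and with taking fibers over a fixed base, which gives the rest.
\end{proof}

\section{The model structure on \texorpdfstring{$\Prop^E$}{E-props}}\label{S:model}

The following classes are those of \cite{hr} when $E=\Com$.

\begin{definition}\label{D:classes}
A morphism $f\colon P\to Q$ of $E$-props is a \emph{weak equivalence} if
\begin{description}
\item[W1] each map $P(p)\to Q(fp)$ is a weak homotopy equivalence, and
\item[W2] $\pi_0f$ is an equivalence of categories.
\end{description}
It is a \emph{fibration} if
\begin{description}
\item[F1] each map $P(p)\to Q(fp)$ is a Kan fibration, and
\item[F2] $\pi_0f$ is an isofibration.
\end{description}
\end{definition}

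\begin{definition}
A space $R$ is \emph{null} if the inclusion of constant maps $R\to\Map(B\Gamma,R)$ is an equivalence for every finite group $\Gamma$.
\end{definition}

\begin{mainthm}\leavevmode
\begin{enumerate}
\item For $E=\Com$ and $E=\BE$, the classes of Definition~\ref{D:classes} determine a right proper, cofibrantly generated model structure on $\Prop^E$. The inclusion $\sProp\to\Prop^{\BE}$ is a right Quillen functor.
\item There is an equivalence of $\infty$-categories
\[
N\colon\Loc\Prop^{\BE}\overset{\simeq}{\longrightarrow}\Prop_\infty
\]
such that the mapping spaces of $NP$ are the entries of $P$.
\item Let $R$ be an $E_\infty$-space. The functor $N\colon\Loc\sProp\to\Prop_\infty$ restricts to an equivalence between the full subcategories of objects whose scalars are equivalent to $R$ if and only if $R$ is null. Moreover, if a simplicial prop $Q$ has null scalars, then
\[
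\Map_{\sProp}(P,Q)\longrightarrow\Map_{\Prop_\infty}(NP,NQ)
\]
is an equivalence for every simplicial prop $P$.
\item The $\infty$-category $\Loc\sProp$ is equivalent neither to $\Prop_\infty$ nor to $\Prop_\infty^{\mathrm{HK}}$.
\end{enumerate}
\end{mainthm}

Part (1) for $E=\Com$ is the theorem of Hackney and Robertson. Declaring every object to be a color, we get the following consequence of part (3).

\begin{corollary}
If the unit of a small symmetric monoidal $\infty$-category has a null endomorphism space, then that $\infty$-category is equivalent to $NP$ for a simplicial prop $P$, and thus comes from a strict symmetric monoidal simplicial category.
\end{corollary}

\begin{example}
Discrete spaces are null. By obstruction theory, so is a space whose fundamental groups are torsion-free and whose higher homotopy groups are rational vector spaces. Finite-dimensional CW complexes are null by Miller's theorem \cite{miller}. The spaces $K(\mathbb Z/2,1)$ and $K(\mathbb Z,2)$ are not null, although both are simplicial abelian groups.
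\end{example}

\subsection{Classification of (acyclic) fibrations}
For a simplicial set $K$, let $G_{n,m}[K]$ be the $E$-prop with colors $a_1,\dots,a_n,b_1,\dots,b_m$ freely generated by a copy of $K$ in profile $(a_1,\dots,a_n;b_1,\dots,b_m)$. Following \cite{hr}, let $I$ consist of the maps
\begin{description}
\item[C1] $G_{n,m}[K]\to G_{n,m}[K']$ for $n,m\geq0$ and $K\to K'$ a boundary inclusion,
\item[C2] $F_0(\varnothing\to\cI)$,
\end{description}
and let $J$ consist of the maps
\begin{description}
\item[A1] $G_{n,m}[K]\to G_{n,m}[K']$ for $n,m\geq0$ and $K\to K'$ a horn inclusion,
\item[A2] $F_0(\cI\to\cH)$ for $\cH\in\mathbf H$.
\end{description}

\begin{lemma}\label{L:lifting}
The $J$-injective maps are the fibrations. The $I$-injective maps are the fibrations which are also weak equivalences.
\end{lemma}

\begin{proof}
Lifting against (A1) is condition (F1). Given (F1), lifting against (A2) is condition (F2), by adjunction and Theorem~\ref{T:bergner}. Similarly, $f$ is $I$-injective if and only if it is an entrywise acyclic fibration and is surjective on colors. By Theorem~\ref{T:bergner} applied to $U_0f$, this is equivalent to the four conditions of Definition~\ref{D:classes}.
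\end{proof}

\subsection{Relative \texorpdfstring{$J$}{J}-cell complexes and existence of the model structure}
Given a color $x$ of $P$ and a simplicial category $\cH$ with an object $x$, write $P\langle\cH\rangle$ for the pushout $P\amalg_{F_0\cI}F_0\cH$. We prove the following in section~\ref{S:pushouts}.

\begin{proposition}\label{P:interval}
For every $E$-prop $P$, color $x$, and $\cH\in\mathbf H$, the map $P\to P\langle\cH\rangle$ is a weak equivalence.
\end{proposition}

\begin{proof}[Proof of part (1) of the Main Theorem, assuming Proposition~\ref{P:interval}]
We check the hypotheses of the recognition theorem \cite[2.1.19]{hovey}. The category is locally presentable, so it is bicomplete and all objects are small.

Weak equivalences are clearly closed under retracts. For the two-out-of-three property, the only case needing an argument is that $g$ satisfies (W1) when $f$ and $gf$ are weak equivalences. As the spaces $E(V)$ are contractible, the entries of an $E$-prop form a prop in the homotopy category of spaces. Composing with isomorphisms in $\pi_0$ therefore identifies the entries at any two profiles whose corresponding colors are isomorphic, compatibly with $g$. Every profile of the target of $f$ is related in this way to one in the image of $f$, and there (W1) holds for $g$.

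A pushout of a map in (A1) along a map to a $C$-colored prop is a pushout of a generating acyclic cofibration of $\Prop^E_C$, so it is a weak equivalence. Pushouts of maps in (A2) are weak equivalences by Proposition~\ref{P:interval}. Weak equivalences are closed under transfinite composition, since filtered colimits are computed on colors and operations. Thus relative $J$-cell complexes are weak equivalences. Lemma~\ref{L:lifting} supplies the remaining hypotheses.

The entries of a pullback are the pullbacks of the entries, and $U_0$ preserves pullbacks, fibrations and weak equivalences. So right properness follows from that of $\sSet$ and $\sCat$, as in \cite{hr}. Finally, the inclusion $\sProp\to\Prop^{\BE}$ preserves limits and filtered colimits, so it has a left adjoint. It preserves fibrations and weak equivalences by definition.
\end{proof}

\section{The nerve of a prop}\label{S:nerve}

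\subsection{Construction of the nerve}
We first define a category $\cD_C$. An object consists of $[n]\in\Delta$, $\langle k\rangle\in\Fin_*$, and an array $w$ of words $w_{ij}$ for $1\le i\le k$ and $0\le j\le n$. A morphism to $([n'],\langle k'\rangle,w')$ consists of maps $\theta\colon[n']\to[n]$ and $\varphi\colon\langle k\rangle\to\langle k'\rangle$, and color-preserving bijections
\[
\coprod_{\varphi(i)=i'}w_{i,\theta(j')}\longrightarrow w'_{i'j'}.
\]
The projection $q\colon\cD_C\to\Delta^\op\times\Fin_*$ is a left fibration with fibers $\Sym(C)^{k(n+1)}$.

A \emph{cell} of $w$ is a pair $(i,j)$ with $j\ge1$, and its profile is $(w_{i,j-1};w_{ij})$. A morphism $\delta$ as above determines a $C$-graph $G_\delta(i',j')$ for each cell of $w'$. Its vertices are the cells $(i,j)$ with $\varphi(i)=i'$ and $\theta(j'-1)<j\le\theta(j')$. The outputs of $(i,j)$ are joined to the inputs of $(i,j+1)$, and the inputs and outputs of the graph are ordered using the given bijections. If $\theta(j'-1)=\theta(j')$, the graph has no vertices and has one edge for each letter. Composition in $\cD_C$ corresponds to substitution of these graphs.

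Let $\cD_C^{\BE}$ be the simplicial category with the same objects and with mapping spaces
\[
\coprod_\delta\ \prod_{(i',j')}\BE\bigl(\Vt G_\delta(i',j')\bigr),
\]
composed using the operad structure. The projection $\cD_C^{\BE}\to\cD_C$ is a weak equivalence. A $\BE$-prop $P$ gives a simplicial functor
\[
\widehat P\colon\cD^{\BE}_C\to\sSet,\qquad w\mapsto\prod_{(i,j)}P(w_{i,j-1};w_{ij}).
\]

\begin{definition}
Let $N_\bullet P$ be the homotopy left Kan extension of $\widehat P$ to $\Delta^\op\times\Fin_*$. We form it by the two-sided bar construction, so that it is functorial for all morphisms of $\Prop^{\BE}$.
\end{definition}

Since $q$ is a left fibration, the value of $N_\bullet P$ at $([n],\langle k\rangle)$ is the homotopy colimit of $\widehat P$ over $\Sym(C)^{k(n+1)}$. This is the $k$-th power of the value at $([n],\langle1\rangle)$, which in turn lies over $\Sym(C)^{n+1}$ with fibers $\prod_jP(w_{j-1};w_j)$. Therefore
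\[
N_\bullet P\in\Seg_C\qquad\text{and}\qquad (N_\bullet P)(p)\simeq P(p).
\]
Let $NP$ be the associated $\infty$-prop. If $f$ is a weak equivalence, then $Nf$ is fully faithful by (W1) and surjective on colors by (W2), so it is an equivalence. Thus $N$ descends to $\Loc\Prop^{\BE}$. We use the same notation for the composite with $\Loc\sProp\to\Loc\Prop^{\BE}$. For either choice of $E$, the functor $N_\bullet\colon\Loc\Prop^E_C\to\Seg_C$ preserves sifted colimits, by Lemmas~\ref{L:theory} and~\ref{L:seg}.

\subsection{Reduction to a fixed set of colors}

\begin{lemma}\label{L:colors}
Let $P$ and $Q$ be $E$-props, and let $C=\Col P$. The map
\[
\Map_{\Prop^E}(P,Q)\to\Map_{\Prop_\infty}(NP,NQ)
\]
is an equivalence if and only if
\[
\Map_{\Prop^E_C}(P,\alpha^*Q)\to\Map_{\Seg_C}(N_\bullet P,N_\bullet\alpha^*Q)
\]
is an equivalence for every function $\alpha\colon C\to\Col Q$.
\end{lemma}

\begin{proof}
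We may assume that $Q$ is fibrant, as this can be arranged without changing its colors. We have $N\cI_C=\Sym(C)$, so there is a commutative square
\[
\begin{tikzcd}
\Map(P,Q)\rar\dar & \Map(NP,NQ)\dar\\
\Map(\cI_C,Q)\rar & \Map(\Sym(C),NQ).
\end{tikzcd}
\]
We first show that the bottom map is an equivalence. Both sides are products over $C$, so we may take $C$ to be a point. Then $\cI_C=F_0\cI$, and the left side is the core of the $\infty$-category presented by $U_0Q$. Restrict $\widehat Q$ to arrays of one-letter words with $k=1$, ordering linear graphs from input to output. This gives a natural, fully faithful map from the degreewise nerve of $U_0Q$ to $N_\bullet Q$, whose essential image consists of the colors. Hence there is a natural equivalence $\Map(F_0\cI,-)\simeq\Map(\Sym(*),N-)$. By the Yoneda lemma, the space of natural transformations between these two functors is $\Map_{\Prop_\infty}(\Sym(*),\Sym(*))$, which is contractible. So the bottom map is this equivalence.

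Every component of $\Map(\cI_C,Q)$ contains a function $\alpha$. As $\cI_C$ is cofibrant, the fiber of the left map over $\alpha$ is a mapping space in the model category of $E$-props under $\cI_C$ (the dual of \cite[7.6.13]{cisinski}). The inclusion of $\Prop^E_C$ in that model category is left Quillen, with right adjoint $(Q,\alpha)\mapsto\alpha^*Q$. So the fiber is $\Map_{\Prop^E_C}(P,\alpha^*Q)$.

On the right, $N\alpha^*Q\to NQ$ is the inclusion of the full subcategory generated by $\alpha(C)$. Every functor $NP\to NQ$ under $\Sym(C)$ factors uniquely through it, so the fiber is $\Map_{\Seg_C}(N_\bullet P,N_\bullet\alpha^*Q)$. Both identifications are given by composition with $\alpha^*Q\to Q$, so they are compatible with $N$.
\end{proof}

\subsection{Comparison with higher props}

\begin{lemma}\label{L:formal}
Let $X\in\Seg_C$, and suppose that evaluation at the generators
\[
\Map_{\Seg_C}(N_\bullet F^E\Xi,X)\longrightarrow\prod_{\xi\in\Xi}X(p_\xi)
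\]
is an equivalence for every finite signature $\Xi$. Then $X\simeq N_\bullet Q$ for some $Q\in\Prop^E_C$. For any such $Q$ and every $P\in\Prop^E_C$, the map $\Map(P,Q)\to\Map(N_\bullet P,N_\bullet Q)$ is an equivalence.
\end{lemma}

\begin{proof}
The second statement holds for $P=F^E\Xi$ with $\Xi$ finite, since both sides are then $\prod_\xi Q(p_\xi)$. It follows for all $P$ by passing to sifted colimits.

For the first, the hypothesis shows that the presheaf $P\mapsto\Map(N_\bullet P,X)$ on $T^E_C$ takes finite coproducts to products. By Lemma~\ref{L:theory} it has the form $\Map(-,Q)$. Since $N_\bullet$ preserves the colimit over $(T^E_C)_{/Q}$, we obtain a map $N_\bullet Q\to X$ such that
\[
\Map(P,Q)\to\Map(N_\bullet P,N_\bullet Q)\to\Map(N_\bullet P,X)
\]
is the defining equivalence for each $P\in T^E_C$. Taking $P$ free on one generator shows that $N_\bullet Q\to X$ is an equivalence on entries.
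\end{proof}

Write $\cF_\Xi=N_\bullet F^{\BE}\Xi$. The next proposition is an $\infty$-categorical form of the description of free symmetric monoidal categories by string diagrams \cite{js}. We expect that it can also be extracted from the results on free $\infty$-properads in \cite{bs}, but we give a direct proof in section~\ref{S:filtration}.

\begin{proposition}\label{P:free}
For every signature $\Xi$ and every $X\in\Seg_C$, evaluation at the generators is an equivalence $\Map_{\Seg_C}(\cF_\Xi,X)\simeq\prod_{\xi\in\Xi}X(p_\xi)$.
\end{proposition}

\begin{proof}[Proof of part (2) of the Main Theorem, assuming Proposition~\ref{P:free}]
For $E=\BE$, every $X\in\Seg_C$ satisfies the hypothesis of Lemma~\ref{L:formal}. Hence $N_\bullet\colon\Loc\Prop_C^{\BE}\to\Seg_C$ is an equivalence for every $C$. Now $N$ is fully faithful by Lemma~\ref{L:colors}. It is essentially surjective because every $\infty$-prop comes from some $\Seg_C$.
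\end{proof}

\section{Scalars and rectification}\label{S:scalars}

We continue to assume Propositions~\ref{P:interval} and~\ref{P:free}.

\subsection{Extension of scalars}
For $A\in\CMon$, let $B_\bullet A\in\cK$ be the cofiber of $A\otimes\partial\Delta^1\to A\otimes\Delta^1$. This is the bar construction, with $B_nA=A^n$, and
\[
\Map_{\cK}(B_\bullet A,X)\simeq\Map_{\CMon}(A,\scal X)
\]
for $X\in\Seg_C$. The coproduct of $X$ and $B_\bullet A$ in $\cK$ is their product. It lies in $\Seg_C$ and has entries $X(p)\times A$.

Given maps $A\to\scal X$ and $A\to R$ in $\CMon$, let $X\otimes_AR$ be the pushout of $X\leftarrow B_\bullet A\to B_\bullet R$. It is the realization of $[m]\mapsto X\times(B_\bullet A)^m\times B_\bullet R$. By Lemma~\ref{L:seg} it lies in $\Seg_C$, and its entries are the two-sided bar constructions $X(p)\otimes_AR$. For $Y\in\Seg_C$ we have
\begin{equation}\label{E:extension}
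\Map(X\otimes_AR,Y)\simeq\Map(X,Y)\times_{\Map(A,\scal Y)}\Map(R,\scal Y).
\end{equation}

The same construction works in $\Loc\sProp_C$ when $A$ and $R$ are simplicial commutative monoids. Indeed, $A\mapsto\cI_C\times A$ is a left Quillen functor with right adjoint $\scal$. The coproduct of $P$ and $\cI_C\times A$ is the entrywise product $P\times A$, which is homotopy invariant in both variables. Thus the homotopy pushout $P\otimes_AR$ again has entries $P(p)\otimes_AR$. It satisfies \eqref{E:extension} with the mapping spaces of simplicial props and of simplicial commutative monoids. Comparing entries shows that $N_\bullet$ preserves extension of scalars.

For a signature $\Xi$, let $Z_\Xi$ be the groupoid of closed connected $\Xi$-graphs. By \eqref{E:freegraphs}, the scalars of $\cF_\Xi$ are $A_\Xi=\Sym(Z_\Xi)$. Those of $F^{\Com}\Xi$ are $\pi_0A_\Xi$, the free commutative monoid on $\pi_0Z_\Xi$.

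\begin{lemma}\label{L:kappa}
The canonical map $\kappa\colon\cF_\Xi\to N_\bullet F^{\Com}\Xi$ induces an equivalence
\[
\cF_\Xi\otimes_{A_\Xi}\pi_0A_\Xi\simeq N_\bullet F^{\Com}\Xi.
\]
\end{lemma}

\begin{proof}
Let $O(p)$ be the groupoid of $\Xi$-graphs of profile $p$ with no closed component. It is equivalent to a set, by Lemma~\ref{L:aut}. Disjoint union gives an equivalence of $A_\Xi$-spaces $O(p)\times A_\Xi\to\cG_\Xi(p)$. Hence the entry of the left side at $p$ is $O(p)\times\pi_0A_\Xi\simeq\pi_0\cG_\Xi(p)$. Now apply \eqref{E:freegraphs}.
\end{proof}

\subsection{Null scalars}

\begin{proof}[Proof of sufficiency in part (3) of the Main Theorem]
Let $X\in\Seg_C$ have null scalars $R$, let $\Xi$ be a finite signature, and write $A=A_\Xi$. Every power $A^k$ is a disjoint union of classifying spaces of finite groups. Therefore
\[
\Map(\pi_0A^k,R^l)\to\Map(A^k,R^l)
\]
is an equivalence for all $k$ and $l$. Mapping spaces in $\CMon\subset\Fun(\Fin_*,\cS)$ are ends of these spaces, so $\Map_{\CMon}(\pi_0A,R)\to\Map_{\CMon}(A,R)$ is an equivalence. By Lemma~\ref{L:kappa}, formula \eqref{E:extension} and Proposition~\ref{P:free},
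\[
\Map(N_\bullet F^{\Com}\Xi,X)\simeq\Map(\cF_\Xi,X)\simeq\prod_\xi X(p_\xi).
\]
Thus Lemma~\ref{L:formal} applies to $X$ with $E=\Com$. It follows that every $\infty$-prop with null scalars is the nerve of a simplicial prop. Since $\alpha^*Q$ has the same scalars as $Q$, the statement about mapping spaces follows from Lemmas~\ref{L:formal} and~\ref{L:colors}.
\end{proof}

\subsection{Sharpness}

\begin{lemma}\label{L:groups}
For each finite group $\Gamma$ there is a one-colored signature $\Xi$ such that $B\Gamma$ is a component of $Z_\Xi$.
\end{lemma}

\begin{proof}
Take two generators $s$ and $t$. The first has no inputs and has outputs indexed by $\Gamma$. The second has inputs indexed by $\Gamma$ and no outputs. Let $G$ have vertices $s_a$ and $t_a$ for $a\in\Gamma$, with output $g$ of $s_a$ joined to input $g$ of $t_{ag}$. This graph is closed and connected, and $\Gamma$ acts on it by left multiplication. By Lemma~\ref{L:aut} an automorphism is determined by the image of $s_1$. Hence $\Aut(G)=\Gamma$.
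\end{proof}

\begin{proof}[Proof of necessity in part (3) of the Main Theorem]
Suppose that $N$ restricts to an equivalence on objects with scalars equivalent to $R$. The colorless $\infty$-prop given by $B_\bullet R$ then comes from a simplicial prop, so we may assume that $R$ is a simplicial commutative monoid.

Fix a finite group $\Gamma$. Let $C$ be a point, take $\Xi$ as in Lemma~\ref{L:groups}, and write $Z=Z_\Xi$ and $A=A_\Xi$. By Lemma~\ref{L:colors}, the functor $N_\bullet\colon\Loc\sProp_C\to\Seg_C$ is fully faithful on objects with scalars equivalent to $R$. Its essential image contains every $X$ with such scalars: if the $\infty$-prop of $X$ is equivalent to $NQ$, then $X\simeq N_\bullet\alpha^*Q$ for a suitable $\alpha\colon C\to\Col Q$.

We first show that $R\to\Map(B\Gamma,R)$ is surjective on components. A map $z\colon B\Gamma\to R$ extends to $Z$, and hence to a map $A\to R$ in $\CMon$. The object $\cF_\Xi\otimes_AR$ has scalars $R$, so it has the form $N_\bullet Q$ with $Q\in\sProp_C$. The images of the generators under $\cF_\Xi\to N_\bullet Q$ define a map $F^{\Com}\Xi\to Q$. By Proposition~\ref{P:free}, the map $\cF_\Xi\to N_\bullet Q$ therefore factors through $\kappa$. On scalars, this says that $A\to R$ factors through $\pi_0A$. So $z$ is homotopic to a constant map.

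Next we treat the higher homotopy groups. Fix a vertex $r$ of $R$, let $\pi_0A\to R$ send every generator to $r$, and put
\[
P=F^{\Com}\Xi\otimes_{\pi_0A}R,\qquad W=\prod_\xi P(p_\xi).
\]
Then $\scal P\simeq R$, and $N_\bullet P\simeq\cF_\Xi\otimes_AR$ by Lemma~\ref{L:kappa}. By \eqref{E:extension} we have two pullback squares,
\[
\begin{tikzcd}[column sep=small]
\Map(P,P)\rar\dar & W\dar\\
\Map(\cI_C\times R,P)\rar & R^{\pi_0Z}
\end{tikzcd}
\quad
\begin{tikzcd}[column sep=small]
\Map(N_\bullet P,N_\bullet P)\rar\dar & W\dar\\
\Map(N_\bullet(\cI_C\times R),N_\bullet P)\rar & \Map(Z,R),
\end{tikzcd}
\]
and $N_\bullet$ induces a map from the first to the second. This map is the identity on $W$. It is an equivalence on the left columns, since $P$ and $\cI_C\times R$ both have scalars $R$. On the lower right corners it is restriction along $Z\to\pi_0Z$.

Base all of these spaces at the image of the identity of $P$. In a pullback square of based spaces, the loop space of the lower right corner is the fiber of the map from the upper left corner to the product of the other two. Hence $R^{\pi_0Z}\to\Map(Z,R)$ is an equivalence on loop spaces at the constant map $r$. This map is a product over the components of $Z$, so its factor $R\to\Map(B\Gamma,R)$ is an equivalence on loop spaces at $r$.

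Finally, $R\to\Map(B\Gamma,R)$ is injective on components, since evaluation at a point is a retraction. So it is an equivalence.
\end{proof}

\begin{example}
Take $\Gamma=\mathbb Z/2$ and $R=K(\mathbb Z/2,1)$, and let $z$ be the identity. Then $\cF_\Xi\otimes_AR$ gives a symmetric monoidal $(2,1)$-category whose scalars can be made strictly commutative, but which does not come from a simplicial prop.
\end{example}

\begin{proof}[Proof of part (4) of the Main Theorem]
In each of the three $\infty$-categories, an object admits a map to the initial object exactly when it has no colors. An equivalence would therefore restrict to the full subcategories of colorless objects. For $\Loc\sProp$ this is the $\infty$-category of simplicial commutative monoids, by the description of mapping spaces in the proof of Lemma~\ref{L:colors}. For $\Prop_\infty$ it is $\Seg_\varnothing\simeq\CMon$. For $\Prop_\infty^{\mathrm{HK}}$ it consists of the $E_\infty$-spaces whose space of units is contractible.

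The simplicial commutative monoid $\mathbb N$ is compact projective, $0$-truncated and nonzero. There is no such object in $\CMon$. Indeed, it would be a discrete retract $M$ of $\Sym(V)$ for a finite set $V$, say with section $i$. For $m\in M$ the symmetry of $m+m$ is a trivial loop, so the symmetry of $i(m)\amalg i(m)$ is the identity permutation. This forces $i(m)$ to be empty, and hence $m=0$.

All three subcategories are semiadditive. The simplicial commutative monoid $M=\mathbb Z$ is nonzero, and its shear map $M\oplus M\to M\oplus M$ is invertible. An $E_\infty$-space with invertible shear map is grouplike, so it is zero if its space of units is contractible. This rules out $\Prop_\infty^{\mathrm{HK}}$.
\end{proof}

\section{Pushouts along \texorpdfstring{$\cI\to\cH$}{I --> H}}\label{S:pushouts}

As in \cite{bergner,cm,caviglia}, we attach $\cH$ in two steps, beginning with the monoid $\cH(x,x)$. For strict props the second step does not change the old entries. For $\BE$-props it does, and we must show that it does not change their homotopy types.

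\begin{lemma}\label{L:tidy}
Let $H$ be the free category on a quiver $\Theta$ with vertices $x,y$, and let $M=H(x,x)$. Let $P$ be an $E$-prop with color set $C$ and let $x\in C$. For each profile $p$ in $C$, the map
\[
P\langle M\rangle(p)\longrightarrow P\langle H\rangle(p)
\]
is a simplicial homotopy equivalence.
\end{lemma}

\begin{proof}
The monoid $M$ is free on the set $\Lambda$ of nonempty paths in $\Theta$ from $x$ to $x$ which do not meet $x$ in between.

Suppose first that $P=F^EX$ is free. Then $P\langle M\rangle$ is free on $X\amalg\Lambda$, and $P\langle H\rangle$ is free on $X\amalg\Theta$ with colors $C\amalg\{y\}$. By \eqref{E:free}, a $k$-simplex of $P\langle H\rangle(p)$ is an isomorphism class of the following data: a graph of profile $p$, a labeling of its vertices by $k$-simplices of $X$ and arrows of $\Theta$, and, if $E=\BE$, total orders $\sigma_0,\dots,\sigma_k$ on the vertices.

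Every edge of color $y$ joins two $\Theta$-vertices. So these edges partition the $\Theta$-vertices into maximal chains, which we call \emph{strings}, and each string spells an element of $\Lambda$. Call a total order \emph{tidy} if each string is an interval in it, ordered from input to output. Contracting the strings identifies $P\langle M\rangle(p)$ with the simplicial subset of $P\langle H\rangle(p)$ in which all the orders $\sigma_i$ are tidy. If $E=\Com$, this is everything.

Let $E=\BE$. Given an order $\sigma$, form a tidy order $\rho\sigma$ by leaving the input vertex of each string in place and moving the rest of the string to follow it immediately. Then $\rho\sigma=\sigma$ when $\sigma$ is tidy. Define a homotopy
\[
P\langle H\rangle(p)\times\Delta^1\longrightarrow P\langle H\rangle(p)
\]
as follows: at a $k$-simplex $(t_0\le\dots\le t_k)$ of $\Delta^1$, replace $\sigma_i$ by $\rho\sigma_i$ for those $i$ with $t_i=1$. This is a deformation retraction onto $P\langle M\rangle(p)$.

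A morphism $F^EX\to F^EX'$ in $\Prop^E_C$ acts by substituting $C$-graphs for the $X$-vertices, and ordered blocks for those vertices in each $\sigma_i$. This leaves the strings unchanged and commutes with $\rho$. Hence the retraction and the homotopy are natural for all morphisms between free objects. An arbitrary $P$ is a reflexive coequalizer of free objects. The functors $P\mapsto P\langle M\rangle(p)$ and $P\mapsto P\langle H\rangle(p)$ preserve reflexive coequalizers, so the retraction and the homotopy descend to $P$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{P:interval}]
Since $\cH$ is cofibrant, it is a retract of a cell complex weakly equivalent to it. We may therefore assume that $\cH$ is free, with weakly contractible mapping spaces. Put $M=\cH(x,x)$. Each $M_n$ is free on the paths described in the proof of Lemma~\ref{L:tidy}, and the degeneracies preserve such paths. So $M$ is a cofibrant, weakly contractible simplicial monoid. The functor $Q\mapsto Q(x;x)$ from $\Prop^E_C$ to simplicial monoids is right Quillen. Hence $P\to P\langle M\rangle$ is an acyclic cofibration in $\Prop^E_C$.

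Free objects and pushouts are formed degreewise. Thus for a profile $p$ in $C$, the map $P\langle M\rangle(p)\to P\langle\cH\rangle(p)$ is the diagonal of the map of bisimplicial sets
\[
[n]\longmapsto\bigl(P\langle M_n\rangle(p)\to P\langle\cH_n\rangle(p)\bigr).
\]
By Lemma~\ref{L:tidy} this is a weak equivalence for each $n$, and so is its diagonal. This proves (W1). The only new color is $y$, and it is isomorphic to $x$ already in $\pi_0\cH$. This proves (W2).
\end{proof}

\section{A filtration of the free prop}\label{S:filtration}

Fix a signature $\Xi$ and write $\cF=\cF_\Xi$. We will build $\cF$ from $\Sym(C)$ by attaching one piece for each connected graph. Only the graphs with a single vertex will affect maps into Segal objects.

\subsection{Level graphs}
For $P=F^{\BE}\Xi$, the mapping spaces of $\cD_C^{\BE}$ and the values of $\widehat P$ are nerves of groupoids. The structure maps are substitutions of graphs with ordered vertices, and forgetting the orders is an equivalence on each of these groupoids. So the left fibration over $\cD_C$ classified by $\widehat P$ is the following ordinary category. An object is an array with a $\Xi$-graph of the appropriate profile in every cell. A morphism is a morphism of $\cD_C$ together with, for each cell of the target, an isomorphism from the substituted graph to the graph in that cell.

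Left Kan extension along the left fibration $q$ amounts to composing with $q$. Thus $\cF_n$ is the groupoid of chains of $n$ composable $\Xi$-graphs, where isomorphisms may permute the letters of the words $w_0,\dots,w_n$. Its $E_\infty$-structure is disjoint union.

It is convenient to glue such a chain into one graph. For the rest of this section we do not order the inputs and outputs of a $\Xi$-graph, though we keep the orders at its vertices. The edges of a graph $G$ generate a partial order on $\Vt(G)$. Let $L_G$ be the poset of downward closed subsets of $\Vt(G)$, which we identify with its nerve. Each $D\in L_G$ determines a \emph{cut}: the set of edges which are inputs of $G$ or leave a vertex of $D$, and which do not enter a vertex of $D$. For $D\subseteq D'$, let $G[D,D']$ be the part of $G$ between the two cuts. Its vertex set is $D'\setminus D$.

Gluing and cutting identify $\cF_n$ with the groupoid of \emph{level graphs}, by which we mean $\Xi$-graphs $G$ together with a chain
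\[
\varnothing=D_0\subseteq D_1\subseteq\dots\subseteq D_n=\Vt(G)
\]
in $L_G$. An operator $\theta\colon[m]\to[n]$ passes to $G[D_{\theta(0)},D_{\theta(m)}]$ with the induced chain. As an $E_\infty$-space, $\cF_n$ is free on the groupoid of connected level graphs.

\subsection{The layers of the filtration}
Let $\cF^k\subset\cF$ consist of the level graphs in which every component has at most $k$ vertices. This condition is preserved by disjoint unions and by simplicial operators. We obtain a filtration in $\cK$,
\[
\Sym(C)=\cF^0\subset\cF^1\subset\cF^2\subset\cdots,
\]
with colimit $\cF$.

Let $G$ be a connected $\Xi$-graph with $k\ge1$ vertices. Sending a chain $D_0\subseteq\dots\subseteq D_n$ to the level graph $G[D_0,D_n]$ defines a map of simplicial groupoids $(L_G)_{h\Aut(G)}\to\cF^k$. Let $\partial L_G\subset L_G$ be the simplicial subset of chains with $(D_0,D_n)\neq(\varnothing,\Vt(G))$. Such chains give graphs with fewer than $k$ vertices, so they are sent into $\cF^{k-1}$.

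\begin{lemma}\label{L:layers}
For $k\geq1$ the square
\[
\begin{tikzcd}
\Sym\bigl(\coprod_G(\partial L_G)_{h\Aut(G)}\bigr)\rar\dar & \cF^{k-1}\dar\\
\Sym\bigl(\coprod_G(L_G)_{h\Aut(G)}\bigr)\rar & \cF^{k}
\end{tikzcd}
\]
is a pushout in $\cK$. Here $G$ ranges over the isomorphism classes of connected $\Xi$-graphs with $k$ vertices, and $\Sym$ is applied in each simplicial degree.
\end{lemma}

\begin{proof}
Fix a degree $n$. The chains not in $\partial L_G$ are those running from $\varnothing$ to $\Vt(G)$. Taking their homotopy orbits and summing over $G$ gives exactly the groupoid $Y$ of connected level graphs in $\cF_n$ with $k$ vertices. So the lower left corner is the coproduct of the upper left corner and $\Sym(Y)$. Splitting a level graph into components shows that $\cF^k_n$ is likewise the coproduct of $\cF^{k-1}_n$ and $\Sym(Y)$. The bottom map is the identity on $\Sym(Y)$.
\end{proof}

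\begin{lemma}\label{L:anodyne}
If $G$ is connected and has at least two vertices, then $\partial L_G\to L_G$ is inner anodyne.
\end{lemma}

\begin{proof}
Let $L^\circ$ be the poset $L_G$ with its least and greatest elements removed. Then
\[
L_G=\Delta^0\star L^\circ\star\Delta^0,\qquad \partial L_G=(\Delta^0\star L^\circ)\cup(L^\circ\star\Delta^0).
\]
Let $\mu$ be the set of minimal vertices of $G$. Some edge joins two vertices, so $\mu\in L^\circ$. Every nonempty downward closed set meets $\mu$, so $D\mapsto D\cap\mu$ is an order-preserving self-map of $L^\circ$. The inclusions $D\supseteq D\cap\mu\subseteq\mu$ now show that $L^\circ$ is contractible. Hence $\{\mu\}\to L^\circ$ is anodyne.

For a monomorphism $K\to K'$ of simplicial sets, consider the inclusion
\[
(\Delta^0\star K')\cup(K'\star\Delta^0)\cup(\Delta^0\star K\star\Delta^0)\longrightarrow\Delta^0\star K'\star\Delta^0.
\]
The monomorphisms for which it is inner anodyne form a saturated class. This class contains every horn inclusion $\Lambda^m_i\to\Delta^m$, since the resulting map is the inner horn $\Lambda^{m+2}_{i+1}\to\Delta^{m+2}$. It therefore contains $\{\mu\}\to L^\circ$. Thus $\partial L_G\cup\Delta^2\to L_G$ is inner anodyne, where $\Delta^2$ is the chain $\varnothing\subset\mu\subset\Vt(G)$. Finally, $\partial L_G\to\partial L_G\cup\Delta^2$ is a pushout of $\Lambda^2_1\to\Delta^2$.
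\end{proof}

\begin{proof}[Proof of Proposition~\ref{P:free}]
The space $\Map_{\Seg_C}(\cF,X)$ is the limit over $k$ of the spaces of maps $\cF^k\to X$ under $\cF^0$. By Lemma~\ref{L:layers}, the restriction $\Map_\cK(\cF^k,X)\to\Map_\cK(\cF^{k-1},X)$ is a base change of
\[
\prod_G\Map(L_G,X)^{h\Aut(G)}\longrightarrow\prod_G\Map(\partial L_G,X)^{h\Aut(G)},
\]
where the mapping spaces are those of simplicial spaces. A Segal space is local with respect to inner anodyne maps of simplicial sets \cite[\S3]{jt}. So for $k\ge2$ this map is an equivalence, by Lemma~\ref{L:anodyne}.

For $k=1$ the graphs $G$ are the corollas labeled by the elements $\xi\in\Xi$. They have no nontrivial automorphisms, and $\partial L_G\to L_G$ is $\partial\Delta^1\to\Delta^1$, attached at the profile $p_\xi$. The space of maps $\cF^1\to X$ under $\cF^0$ is therefore $\prod_\xi X(p_\xi)$, as required.
\end{proof}

\end{document}
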